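# The sharp Nash exponent, heat kernel bounds and log-Sobolev constant of the Dirichlet diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhang proved a Nash inequality for the multivariate Dirichlet diffusion, with an exponent known to be optimal only for a restricted set of parameters. We determine the optimal exponent for all parameters and show that it is attained. This follows from explicit two-sided Gaussian bounds for the heat kernel. We also determine the log-Sobolev constant up to absolute factors, uniformly in the dimension and the parameters. When the parameters sum to at least 1, its product with the spectral gap is determined up to an additive error of 8. The same additive precision holds for the Fleming–Viot process for all parameters.

## 1. Introduction

Let $N\ge2$ and $\alpha\in(0,\infty)^{N+1}$. On the simplex $\Delta=\{x\in[0,1]^N:\sum_i x_i\le1\}$, write $y=x_{N+1}=1-\sum_{i\le N}x_i$. Put
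$$a=\sum_{i\le N}\alpha_i,\qquad b=\alpha_{N+1},\qquad A=a+b,\qquad \alpha_*=\min_{i\le N}\alpha_i,\qquad \alpha_{\min}=\alpha_*\wedge b .$$
The Dirichlet distribution $\mu$ has density proportional to $\prod_{i\le N+1}x_i^{\alpha_i-1}$. Set
$$\Gamma(f)=y\sum_{i\le N}x_i(\partial_if)^2,\qquad \Gamma_{FV}(f)=\sum_{i\le N}x_i(\partial_if)^2-\Big(\sum_{i\le N}x_i\partial_if\Big)^2 .$$
The closures of $\mathcal E(f)=\mu(\Gamma(f))$ and $\mathcal E_{FV}(f)=\mu(\Gamma_{FV}(f))$ from $C^1(\Delta)$ are the Dirichlet forms of the *Dirichlet diffusion* and of the *Fleming–Viot process*. Let $\mathcal F$ and $P_t$ be the domain and semigroup of $\mathcal E$. For $p>0$ we consider the Nash inequality
$$\mu(f^2)\le C\,\mathcal E(f)^{\frac p{p+1}}\,\mu(|f|)^{\frac2{p+1}},\qquad f\in\mathcal F,\ \mu(f)=0. \tag{N$_p$}$$
Let $\Lambda$ be the smallest constant such that
$$\operatorname{Ent}(f^2):=\mu\Big(f^2\log\frac{f^2}{\mu(f^2)}\Big)\le\Lambda\,\mathcal E(f),\qquad f\in\mathcal F,$$
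and define $\Lambda_{FV}$ in the same way. The constant $C_{LS}$ of [WZ] is $2/\Lambda$.

### Previous results

**Dirichlet diffusion.** Feng, Miclo and Wang [FMW] described the spectrum and showed that the spectral gap is $b$. Wang and Zhang [WZ, Theorem 1.1] proved (N$_p$) for
$$p=p^+:=\sum_{i\le N}(1\vee2\alpha_i)+(b-1)^+ .$$
They also showed that (N$_p$) forces
$$p\ge p^-:=\max\Big\{A-\alpha_{\min},\ b+\sum_{i\le N}(1\vee\alpha_i)-(1\vee\alpha_*)\Big\}.$$
These bounds agree only when $\max_{i\le N}\alpha_i\le\frac12$ and $b\ge1$. To my knowledge they are the best available for general $\alpha$. They imply $\Lambda<\infty$, and estimating $\Lambda$ is part of the open question $(Q_2)$ of [WZ].

**Fleming–Viot process.** Kerkyacharian, Petrushev and Xu [KPX] proved two-sided Gaussian bounds for all $\alpha$. These were sharpened by Nowak, Sjögren and Szarek [NSS] and by Hanrahan [H]. They give the optimal Nash exponent $\sum_{i\le N+1}(\frac12\vee\alpha_i)-(\frac12\vee\alpha_{\min})$ for $\mathcal E_{FV}$, so that part of the problem in [WZ] is already settled. These results do not transfer to $\mathcal E$, because on the face $y=0$ the form $\Gamma$ also degenerates in the tangential directions.

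Stannat [S] proved $\Lambda_{FV}\le320/\alpha_{\min}$. When $\alpha_{\min}\ge\frac12$, the Bakry–Émery method [BGL] also applies. Miclo [M] studied projections of log-Sobolev inequalities and the log-Sobolev constant of Laguerre operators with a small parameter.

### New results

**Theorem 1.** *For all $N\ge2$ and $\alpha\in(0,\infty)^{N+1}$, the inequality (N$_p$) holds for some $C$ if and only if*
$$p\ \ge\ p_*:=\alpha_{N+1}+\sum_{i=1}^N(1\vee2\alpha_i)-\min_{1\le i\le N}(1\vee2\alpha_i).$$

We have $p^+-p_*=(1-b)^++(2\alpha_*-1)^+$, and $p_*>p^-$ whenever $\max_{i\le N}\alpha_i>\frac12$. So both bounds of [WZ] are improved. For the uniform distribution, for example, [WZ] places the optimal exponent in $[N,2N]$, and its value is $2N-1$.

For $x,x'\in\Delta$ put $z=(\sqrt{x_i})_{i\le N}$ and $z'=(\sqrt{x_i'})_{i\le N}$. With $y=y(x)$ and $0/0=0$, define
$$\delta(x,x')=\frac{|z-z'|}{\sqrt{y+|z-z'|}},\qquad W_t(x)=t^{\frac N2}(y+t)^{\frac N2+b-1}\prod_{i=1}^N\big(x_i+t(y+t)\big)^{\alpha_i-\frac12}.$$

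**Theorem 2.** *The semigroup $P_t$ has a continuous kernel $H_t$ with respect to $\mu$. There is $C=C(N,\alpha)$ such that, for all $x,x'\in\Delta$ and $0<t\le1$,*
$$\frac{1}{C\,W_t(x)}\exp\Big(-\frac{C\,\delta(x,x')^2}{t}\Big)\le H_t(x,x')\le\frac{C}{W_t(x)}\exp\Big(-\frac{\delta(x,x')^2}{Ct}\Big).$$

**Theorem 3.** (a) *For all $N\ge2$ and all $\alpha$,*
$$\max\Big\{2,\ \log\frac{A}{(A+1)\alpha_*},\ \frac12\log\frac1{6\alpha_*}\Big\}\ \le\ b\Lambda\ \le\ 8+\log^+\frac1{2\alpha_*}.$$
*In particular, $\Lambda$ is within absolute factors of $b^{-1}\log(e+1/\alpha_*)$. If $A\ge1$, then $0\le b\Lambda-\log^+\frac1{2\alpha_*}\le8$.*

(b) *For all $N\ge1$ and all $\alpha$, with $\ell=\log^+\frac{A}{(A+1)\alpha_{\min}}$,*
$$\max\{2,\ell\}\le A\Lambda_{FV}\le8+\ell .$$

Part (a) supplies the estimates asked for in $(Q_2)$ of [WZ]. We do not determine the exact values of $\Lambda$ and $\Lambda_{FV}$.

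**Related geometry.** If $\alpha_1=\dots=\alpha_N=\frac12$, the generator in the variable $z$ is a multiple of the linearized porous medium operator studied by Koch [K] and Seis [Se]. Our description of the metric follows theirs. If all $2\alpha_i$ are integers, the generator is a quotient of an ultraspherical Grushin operator [CCM]. For these special parameters, Theorem 2 overlaps with known Gaussian estimates for those operators.

In Sections 2 and 3, the constants $C$ and those implicit in $\asymp$ and $\gtrsim$ depend only on $N$ and $\alpha$. Section 4 is independent of these two sections.

## 2. The heat kernel

### 2.1. Setting

We identify $\Delta$ with $\Omega=\{z\in[0,\infty)^N:|z|\le1\}$ through $x_i=z_i^2$. Then
$$y=1-|z|^2,\qquad \mu(dz)=c\,y^{b-1}\prod_{i\le N}z_i^{2\alpha_i-1}dz,\qquad \Gamma(f)=\tfrac14\,y\,|\nabla_zf|^2,$$
and
$$|y(z)-y(w)|\le2|z-w|. \tag{1}$$

The form $(\mathcal E,\mathcal F)$ is regular and strongly local on $\Omega$. Its coefficients are smooth and positive in the interior $\Omega^\circ$, and $\mu(\partial\Omega)=0$. Hence every $f\in\mathcal F$ lies in $W^{1,2}_{\rm loc}(\Omega^\circ)$ and has energy measure $\Gamma(f)\mu$.

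Every Lipschitz function $F$ of $z$ belongs to $\mathcal F$. To see this, extend $F$ to $\mathbb R^N$ with the same Lipschitz constant, and let $F_\varepsilon$ be its mollification. The functions $F_\varepsilon(\sqrt{x_1+\varepsilon},\dots,\sqrt{x_N+\varepsilon})$ lie in $C^1(\Delta)$, converge uniformly to $F$, and have energy at most $\operatorname{Lip}(F)^2/4$.

The intrinsic distance is
$$d(z,w)=\sup\{f(w)-f(z):f\in\mathcal F\cap C(\Omega),\ \Gamma(f)\le1\text{ a.e.}\}.$$
Let $B(z,\rho)$ be its open balls, and put $V(z,\rho)=\mu(B(z,\rho))$. We use the following theorem.

**Theorem (Sturm [St]).** *Consider a strongly local regular Dirichlet form on a compact connected space, whose intrinsic distance $d$ is a metric inducing the topology. Suppose there are constants $C,M_0$ such that, for all $z$, all $\rho>0$ and all $f\in\mathcal F$,*
$$V(z,2\rho)\le CV(z,\rho),\qquad \inf_{c\in\mathbb R}\int_{B(z,\rho)}|f-c|^2d\mu\le C\rho^2\int_{B(z,M_0\rho)}\Gamma(f)\,d\mu. \tag{2}$$
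*Then the semigroup has a continuous kernel, and for some $C'$ and all $t>0$,*
$$\frac{e^{-C'd(z,w)^2/t}}{C'\,V(z,\sqrt t)}\le H_t(z,w)\le\frac{C'e^{-d(z,w)^2/(C't)}}{V(z,\sqrt t)} .$$

The value of $M_0$ is immaterial: $d$ is geodesic, so doubling allows it to be reduced to 1 [HK, Section 9].

### 2.2. The distance

**Lemma 4.** *There is $C_0\ge1$ such that $\delta\le d\le C_0\delta$.*

*Proof.* Fix $z$ and $\eta>y(z)$. The function $f(w)=2\sqrt{\eta+2|w-z|}$ is Lipschitz, and by (1),
$$\Gamma(f)(w)=\frac{y(w)}{\eta+2|w-z|}\le1 .$$
With $s=|w-z|$, we get $d(z,w)\ge f(w)-f(z)\ge s/\sqrt{\eta+s}$. Letting $\eta\downarrow y(z)$ gives $d\ge\delta$.

Conversely, let $f\in\mathcal F\cap C(\Omega)$ satisfy $\Gamma(f)\le1$. Then $f$ is locally Lipschitz in $\Omega^\circ$, and its increment along a segment in $\Omega^\circ$ is at most the integral of $2y^{-1/2}$ over that segment. For $z,w\in\Omega^\circ$, put $h=|z-w|/2<1$ and follow the path
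$$z\to(1-h)z\to(1-h)w\to w .$$
For $0\le s\le h$ we have $y((1-s)z)\ge\max\{y(z),s\}\ge(y(z)+s)/2$. So the first segment contributes at most $Ch/\sqrt{y(z)+h}$. Likewise the last contributes at most $Ch/\sqrt{y(w)+h}$.

The middle segment has length at most $2h$. By concavity, $y\ge(\min\{y(z),y(w)\}+h)/2$ on it. Since $y(w)+h\asymp y(z)+h$ by (1), we obtain $|f(z)-f(w)|\le C_0\delta(z,w)$. This extends to all $z,w\in\Omega$ by continuity. ∎

Since $|z-w|/2\le\delta(z,w)\le|z-w|^{1/2}$, the distance $d$ induces the Euclidean topology. Put
$$D(z,h)=\{w\in\Omega:|w-z|<h\},\qquad h(z,\rho)=\rho\big(\rho+\sqrt{y(z)}\big).$$
The condition $\delta(z,w)<\rho$ is equivalent to $|z-w|<\frac12\big(\rho^2+\sqrt{\rho^4+4\rho^2y(z)}\big)$. This last number lies between $h(z,\rho)/2$ and $h(z,\rho)$. Also, $Mh(z,\rho)\le h(z,M\rho)\le M^2h(z,\rho)$ for $M\ge1$. Lemma 4 therefore gives, for every $M\ge 1$,
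$$D\Big(z,\frac{h(z,\rho)}{2C_0^2}\Big)\subset B(z,\rho)\subset D\big(z,h(z,\rho)\big),\qquad D\big(z,Mh(z,\rho)\big)\subset B(z,2C_0M\rho). \tag{3}$$

### 2.3. Volumes and Poincaré inequalities

For $s\ge0$ and $h>0$, let $I(s,h)=[(s-h)^+,s+h]$.

**Lemma 5.** *Let $\gamma>0$, $I=I(s,h)$ and $R=s+h$. Let $\nu$ be the probability measure on $I$ proportional to $u^{\gamma-1}du$. With constants depending only on $\gamma$, we have $\int_Iu^{\gamma-1}du\asymp hR^{\gamma-1}$ and, for $f\in C^1(I)$,*
$$\operatorname{Var}_\nu f\le C\frac{h^2}R\int u\,f'(u)^2\,d\nu\le Ch^2\int f'^2\,d\nu .$$

*Proof.* The last inequality holds because $u\le R$. If $s\ge2h$, then $R/3\le u\le R$ on $I$, and the other claims follow from the unweighted case.

If $s<2h$, then $h\le R<3h$ and $[2R/3,R]\subset I\subset[0,R]$. This gives the volume estimate. Put $g=f-f(R)$ and integrate by parts. The boundary term is nonpositive, so
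$$\int_Ig^2u^{\gamma-1}du\le-\frac2\gamma\int_Igg'u^\gamma du .$$
By Cauchy–Schwarz,
$$\int g^2d\nu\le\frac4{\gamma^2}\int u^2f'^2d\nu\le\frac{4R}{\gamma^2}\int uf'^2d\nu .$$
Finally, $R\le9h^2/R$. ∎

**Lemma 6.** *For $z\in\Omega$ and $0<h\le2$,*
$$\mu(D(z,h))\asymp h^N(y(z)+h)^{b-1}\prod_{i\le N}(z_i+h)^{2\alpha_i-1}. \tag{4}$$
*There are $h_0\in(0,1]$ and $M\ge1$ such that, for $z\in\Omega$, $0<h\le h_0$ and $f\in\mathcal F$,*
$$\inf_c\int_{D(z,h)}|f-c|^2d\mu\le C\frac{h^2}{y(z)+h}\int_{D(z,Mh)}\Gamma(f)\,d\mu. \tag{5}$$

*Proof.* **Charts.** Put $(v_1,\dots,v_{N+1})=(z_1,\dots,z_N,y)$ and $(\gamma_1,\dots,\gamma_{N+1})=(2\alpha_1,\dots,2\alpha_N,b)$. Let $\varepsilon=1/(N+1)$. Given $z$, choose $j\le N+1$ with $x_j(z)\ge\varepsilon$. On $U=\{x_j\ge\varepsilon/2\}$, use the coordinates $\Psi=(v_i)_{i\ne j}$.

If $j=N+1$, then $\Psi$ is the identity. If $j\le N$, then $\Psi$ replaces $z_j$ by $y$. Its Jacobian has modulus $2z_j\asymp1$, and its inverse is given by $z_j=(1-y-\sum_{i\le N,\,i\ne j}z_i^2)^{1/2}$.

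In both cases $x_j$ is a concave quadratic polynomial $X(u)$ in the new coordinates $u$. The image $\Psi(U)=\{u\in[0,\infty)^N:X(u)\ge\varepsilon/2\}$ is therefore convex. So $\Psi$ is bi-Lipschitz with constants depending only on $N$, and it is 3-Lipschitz by (1). In these coordinates,
$$d\mu\asymp\prod_{i\ne j}u_i^{\gamma_i-1}du,\qquad \Gamma(f)\asymp y\,|\nabla_uf|^2 .$$
Let $Q(h)=\prod_{i\ne j}I(v_i(z),h)$. There are $M$ and $h_0$, depending only on $N$, such that for $h\le h_0$ we have $Q(3h)\subset\Psi(U)$ and
$$\Psi^{-1}Q(h/M)\subset D(z,h)\subset\Psi^{-1}Q(3h)\subset D(z,Mh)\subset U. \tag{6}$$

**Volume.** For $h\le h_0$, (4) follows from (6) and Lemma 5, since $v_j(z)+h\asymp1$. For $h_0\le h\le2$, both sides of (4) are comparable to 1.

**Poincaré inequality.** By density we may assume $f\in C^1(\Delta)$. Let $\pi$ be the product probability measure on $Q(3h)$ proportional to $\prod_{i\ne j}u_i^{\gamma_i-1}du$, and let $R=y(z)+3h$. By (6), it suffices to prove
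$$\operatorname{Var}_\pi f\le C\frac{h^2}R\int y\,|\nabla_uf|^2d\pi. \tag{7}$$
If $j=N+1$, then $y\asymp R\asymp1$ on the box, and (7) follows from Lemma 5 by tensorization of the variance.

Let $j\le N$. Write $u=(y,u')$ and $\pi=\nu\otimes\nu'$. The volume estimate of Lemma 5, applied with $\gamma=b$ and $\gamma=b+1$, gives $\bar y:=\int y\,d\nu\asymp R$. Define
$$g(u')=\frac1{\bar y}\int y\,f(y,u')\,\nu(dy).$$
Since $y/\bar y\le C$, Jensen's inequality gives $|g(u')-c|^2\le C\int|f(\cdot,u')-c|^2d\nu$ for every $c$. Hence, by Lemma 5,
$$\int|f(\cdot,u')-g(u')|^2d\nu\le C\operatorname{Var}_\nu f(\cdot,u')\le C\frac{h^2}R\int y\,|\partial_yf|^2d\nu .$$
By Lemma 5, tensorization and Jensen's inequality,
$$\operatorname{Var}_{\nu'}g\le Ch^2\int|\nabla g|^2d\nu'\le C\frac{h^2}{\bar y}\int y\,|\nabla_{u'}f|^2d\pi .$$
Since $\operatorname{Var}_\pi f\le2\int|f-g|^2d\pi+2\operatorname{Var}_{\nu'}g$, this proves (7). ∎

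### 2.4. Proof of Theorem 2

Let $0<\rho\le1$, $y=y(z)$ and $h=h(z,\rho)\le2\rho$. Then
$$y+h\asymp y+\rho^2,\qquad h^2\asymp\rho^2(y+\rho^2),\qquad \frac{h^2}{y+h}\asymp\rho^2 .$$
By (3) and (4), $V(z,\rho)\asymp W_{\rho^2}(x)$. For $\rho\ge\frac12$ it follows that $V(z,\rho)\asymp1$. Since $W_{4t}\asymp W_t$, doubling holds at all scales.

For $\rho\le h_0/2$, (3) and (5) give the Poincaré inequality in (2) for any $M_0\ge2C_0M$. Choose $M_0$ so large that also $M_0h_0/2>\operatorname{diam}(\Omega,d)$. For $\rho>h_0/2$ we then have $B(z,M_0\rho)=\Omega$. In that range the inequality follows from the spectral gap bound $\operatorname{Var}_\mu f\le b^{-1}\mathcal E(f)$ of [FMW] (see also Lemma 7 below).

Sturm's theorem and Lemma 4 now give Theorem 2. ∎

## 3. Proof of Theorem 1

We first show that
$$\inf_{x\in\Delta}W_t(x)\asymp t^{p_*},\qquad 0<t\le1. \tag{8}$$
For $i\le N$ put $\beta_i=\alpha_i\vee\frac12$. Let $\sigma=\sum_{i\le N}\beta_i$ and $q=\sigma-\min_i\beta_i$. Since $N\ge2$, we have $q\ge\min_i\beta_i\ge\frac12$. Thus $p_*=b+2q>\sigma$.

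With $\tau=t(y+t)\in(0,2]$, write
$$W_t(x)=(y+t)^{b-1}\prod_{i\le N}w_i,\qquad w_i=\tau^{1/2}(x_i+\tau)^{\alpha_i-1/2}.$$
Since $\tau\le x_i+\tau\le3$, we have $w_i\gtrsim\tau^{\beta_i}$.

If $y\ge\frac12$, this gives $W_t(x)\gtrsim t^\sigma\ge t^{p_*}$.

If $y<\frac12$, some $j\le N$ has $x_j\ge1/(2N)$, so $w_j\asymp\tau^{1/2}$. Using $\sigma-\beta_j\le q$ and $b+q-\frac12>0$, we get
$$W_t(x)\gtrsim(y+t)^{b-1}\tau^{q+1/2}=t^{q+1/2}(y+t)^{b+q-1/2}\ge t^{b+2q}=t^{p_*}.$$

For the reverse bound, define $J\subset\{1,\dots,N\}$ as follows. If $\alpha_*\le\frac12$, let $J=\{i\le N:\alpha_i\le\frac12\}$. Otherwise let $J=\{j\}$ for one index $j\le N$ with $\alpha_j=\alpha_*$. Let $x^*_i=1/|J|$ for $i\in J$, and $x_i^*=0$ otherwise.

At $x^*$ we have $y=0$ and $\tau=t^2$. So $w_i\asymp t$ for $i\in J$, and $w_i=t^{2\alpha_i}$ for $i\notin J$. In both cases,
$$W_t(x^*)\asymp t^{\,b-1+|J|+2\sum_{i\le N,\,i\notin J}\alpha_i}=t^{p_*}.$$
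This proves (8). By Theorem 2 and the continuity of the kernel,
$$\|P_t\|_{L^1\to L^\infty}=\sup_{x,x'}H_t(x,x')\asymp t^{-p_*},\qquad 0<t\le1. \tag{9}$$
The rest is the classical equivalence between Nash inequalities and such bounds.

**Sufficiency.** Let $p\ge p_*$, and let $f\in\mathcal F$ have mean zero. The norm in (9) is nonincreasing in $t$, so it is at most $Ct^{-p}$ for $0<t\le1/b$. The spectral theorem and the inequality $1\le t\lambda+e^{-t\lambda}$ give, for such $t$,
$$\|f\|_2^2\le t\,\mathcal E(f)+\mu(fP_tf)\le t\,\mathcal E(f)+Ct^{-p}\|f\|_1^2 .$$
For $t\ge1/b$ the resulting bound on $\|f\|_2^2$ holds by the spectral gap. Minimizing over $t>0$ gives (N$_p$).

**Necessity.** Assume (N$_p$). Let $f\in L^2$ have mean zero and $\|f\|_1\le1$. Then $u(t)=\|P_tf\|_2^2$ satisfies
$$u'=-2\mathcal E(P_tf)\le-cu^{1+1/p},$$
so $u(t)\le Ct^{-p}$. Here the constants may also depend on $p$. Thus $\|P_t-\mu\|_{L^1\to L^2}\le Ct^{-p/2}$. By symmetry, $\|P_{2t}\|_{L^1\to L^\infty}\le1+Ct^{-p}$. Comparing with (9) as $t\to0$ gives $p\ge p_*$. ∎

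## 4. The log-Sobolev constant

We bound the $L^4$ norms of eigenfunctions by passing to independent gamma variables, and then turn these bounds into an entropy inequality. Polynomials are dense in $C^1(\Delta)$, so it suffices to prove the log-Sobolev inequalities for polynomials. We write $(c)_n=c(c+1)\cdots(c+n-1)$.

### 4.1. Eigenspaces

Let $\mathcal V_n$ be the space of polynomials of degree at most $n$ that are orthogonal in $L^2(\mu)$ to all polynomials of degree less than $n$. The Fleming–Viot generator is
$$\sum_ix_i\partial_i^2-\sum_{i,j}x_ix_j\partial_i\partial_j+\sum_i(\alpha_i-Ax_i)\partial_i .$$
It is symmetric, and it multiplies a monomial of degree $n$ by $-n(n+A-1)$, up to terms of lower degree. Hence
$$\mathcal E_{FV}\Big(\sum_nf_n\Big)=\sum_nn(n+A-1)\|f_n\|_2^2,\qquad f_n\in\mathcal V_n. \tag{10}$$

For $N\ge2$, put $r=1-y$ and $\theta=x/r$. Under $\mu$ these are independent, $r$ has law Beta$(a,b)$, and $\theta$ has the Dirichlet law with parameters $\alpha_1,\dots,\alpha_N$. Let $\mathcal V_m'$ and $\Gamma'_{FV}$ be the analogues of $\mathcal V_m$ and $\Gamma_{FV}$ for $\theta$. Let $J_{m,k}$ be the orthogonal polynomial of degree $k$ for the weight $r^{2m+a-1}(1-r)^{b-1}$ on $[0,1]$. Set
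$$\mathcal V_{m,k}=\{J_{m,k}(r)\,r^mY(\theta):Y\in\mathcal V'_m\}.$$
The spectrum of $\mathcal E$ is known [FMW]. We derive it in the form we need.

**Lemma 7.** *We have the orthogonal decomposition $\mathcal V_n=\bigoplus_{m+k=n}\mathcal V_{m,k}$. For finite sums with $f_{m,k}\in\mathcal V_{m,k}$,*
$$\mathcal E\Big(\sum f_{m,k}\Big)=\sum\lambda_{m,k}\|f_{m,k}\|_2^2,\qquad \lambda_{m,k}=b(m+k)+k(2m+k+a-1)\ge b(m+k)+ak .$$
*Each element of $\mathcal V_{m,k}$ is the restriction of a homogeneous polynomial of degree $m+k$ in $x_1,\dots,x_{N+1}$ whose degree in $x_{N+1}$ is at most $k$.*

*Proof.* The factor $r^mY(\theta)$ is a homogeneous polynomial of degree $m$ in $x_1,\dots,x_N$. Since $r+y=1$, the factor $J_{m,k}(r)$ can be written as a homogeneous polynomial of degree $k$ in $(r,y)$. This proves the last assertion.

The spaces $\mathcal V_{m,k}$ are mutually orthogonal: integrate in $\theta$ if the indices $m$ differ, and in $r$ otherwise. A monomial of degree $n$ in $x_1,\dots,x_N$ equals $r^n\sum_{m\le n}Y_m(\theta)$ with $Y_m\in\mathcal V_m'$. Moreover, $r^{n-m}$ is a combination of the $J_{m,k}$ with $k\le n-m$. So the spaces with $m+k\le n$ span exactly the polynomials of degree at most $n$. This gives the decomposition.

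Finally,
$$\Gamma_{FV}(f)-\Gamma(f)=r\sum_ix_i(\partial_if)^2-\Big(\sum_ix_i\partial_if\Big)^2=\Gamma'_{FV}\big(\theta\mapsto f(r\theta)\big).$$
Apply (10) in $x$, and also in $\theta$ for fixed $r$. This gives the formula for $\mathcal E$ with
$$\lambda_{m,k}=(m+k)(m+k+A-1)-m(m+a-1),$$
which equals the stated value. ∎

### 4.2. Fourth moments

Let $G$ have density proportional to $u^{\gamma-1}e^{-u}$ on $(0,\infty)$. The Laguerre polynomials, taken with positive leading coefficient, satisfy
$$\sum_{m\ge0}L^\gamma_m(u)t^m=(1+t)^{-\gamma}e^{ut/(1+t)},\qquad \mathbb E\,L_m^\gamma(G)^2=\frac{(\gamma)_m}{m!}.$$
Let $\varphi_m^\gamma=L^\gamma_m/\|L^\gamma_m\|_2$. Put
$$\omega(\gamma)=\log^+\frac1{2\gamma},\qquad K(\gamma)=3e^{\omega(\gamma)/4}.$$

**Lemma 8.** *For every $\gamma>0$ and every finite real sequence $(c_m)$,*
$$\Big\|\sum_mc_mK(\gamma)^{-m}\varphi_m^\gamma(G)\Big\|_4\le\Big(\sum_mc_m^2\Big)^{1/2}.$$

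*Proof.* For $\gamma\ge\frac12$ this is classical. The variable $\sqrt{2G}$ has density $e^{-\Phi}$ on $(0,\infty)$ with $\Phi''\ge1$. The Bakry–Émery criterion therefore gives $\operatorname{Ent}(f(G)^2)\le4\,\mathbb E[Gf'(G)^2]$. By Gross's theorem, the Laguerre semigroup $\varphi_m^\gamma\mapsto e^{-mt}\varphi_m^\gamma$ is a contraction from $L^2$ to $L^4$ when $e^t=3$. Both results are in [BGL, Chapter 5].

For $\gamma<\frac12$ we compare with $\gamma=\frac12$. Let $e_j$ be the elementary symmetric polynomials in $t_1,\dots,t_4$. For any $\gamma>0$ and small $t_i$,
$$\mathbb E\prod_{i=1}^4\sum_mL_m^\gamma(G)t_i^m=\Big[\prod_i(1+t_i)\Big(1-\sum_i\frac{t_i}{1+t_i}\Big)\Big]^{-\gamma}=\sum_{j\ge0}\frac{(\gamma)_j}{j!}(e_2+2e_3+3e_4)^j .$$
This positive expansion is classical; see [FZ].

Now let $s=2\gamma<1$. We have $(\gamma)_j\le s\,(\frac12)_j$ for $j\ge1$. Comparing coefficients gives
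$$0\le\mathbb E\prod_{i=1}^4L^\gamma_{m_i}\le s\,\mathbb E\prod_{i=1}^4L^{1/2}_{m_i}\qquad\text{for }(m_1,\dots,m_4)\ne0,$$
where each expectation is taken under the corresponding gamma law.

For $j\ge1$ we have $\frac{j+\gamma}{j+1/2}\ge\frac{1+s}2\ge\sqrt s$. Hence $(\gamma)_m\ge s^{(m+1)/2}(\frac12)_m$ for all $m\ge0$. Dividing by the norms, we obtain
$$0\le\mathbb E\prod_{i=1}^4\varphi^\gamma_{m_i}\le s^{-(m_1+\dots+m_4)/4}\,\mathbb E\prod_{i=1}^4\varphi^{1/2}_{m_i}.$$
This also holds when all $m_i$ vanish. Since $K(\gamma)=3s^{-1/4}$, expanding the fourth power gives
$$\mathbb E\Big(\sum_mc_mK(\gamma)^{-m}\varphi_m^\gamma\Big)^4\le\mathbb E\Big(\sum_m|c_m|3^{-m}\varphi_m^{1/2}\Big)^4\le\Big(\sum_mc_m^2\Big)^2. \qquad ∎$$

**Lemma 9.** *Let $N\ge1$. Let $f$ be the restriction to $\Delta$ of a homogeneous polynomial $F(x_1,\dots,x_{N+1})$ of degree $n$, whose degree in $x_{N+1}$ is at most $k$. Then*
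$$\|f\|_4^4\le\frac{(A)_{2n}^2}{(A)_{4n}}\;81^n\exp\Big(n\,\omega(\alpha_*)+k\big(\omega(b)-\omega(\alpha_*)\big)^+\Big)\|f\|_2^4,$$
*and the first factor on the right is at most 1.*

*Proof.* Let $G=(G_1,\dots,G_{N+1})$ consist of independent gamma variables with parameters $\alpha_i$, and let $S=\sum_iG_i$. Then $X=(G_i/S)_{i\le N}$ has law $\mu$ and is independent of $S$, and $\mathbb ES^j=(A)_j$. Since $F(G)=S^nf(X)$,
$$\mathbb EF(G)^4=(A)_{4n}\|f\|_4^4,\qquad \mathbb EF(G)^2=(A)_{2n}\|f\|_2^2 .$$

Expand $F=\sum_\kappa c_\kappa\prod_i\varphi^{\alpha_i}_{\kappa_i}$. Only multi-indices with $|\kappa|\le n$ and $\kappa_{N+1}\le k$ occur. Contractions from $L^2$ to $L^4$ tensorize, by Minkowski's inequality. So Lemma 8 gives
$$\|F(G)\|_4^2\le\sum_\kappa c_\kappa^2\prod_iK(\alpha_i)^{2\kappa_i}.$$
Since $\omega$ is nonincreasing, every $\kappa$ that occurs satisfies
$$\prod_iK(\alpha_i)^{4\kappa_i}\le81^n\exp\Big(n\,\omega(\alpha_*)+k\big(\omega(b)-\omega(\alpha_*)\big)^+\Big).$$
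This proves the inequality. The last assertion is $(\mathbb ES^{2n})^2\le\mathbb ES^{4n}$. ∎

### 4.3. From fourth moments to entropy

The next lemma combines two classical devices: Glimm's expansion of the fourth power, and the interpolation argument of Høegh-Krohn and Simon (see [G], [BGL]).

**Lemma 10.** *Let $(U_j)$ be mutually orthogonal spaces of bounded real functions of mean zero. Suppose that $\|g\|_4\le K_j\|g\|_2$ for $g\in U_j$, where $K_j\ge1$. Let $\eta_j\in(0,\frac12]$ satisfy $\sum_j\eta_j^2\le1/\sqrt3$. Then every finite sum $f=c+\sum_jf_j$, with $c\in\mathbb R$ and $f_j\in U_j$, satisfies*
$$\operatorname{Ent}(f^2)\le4\sum_j\log(K_j/\eta_j)\,\|f_j\|_2^2 .$$

*Proof.* Put $\tau_j=\log(K_j/\eta_j)$, and define $T_\zeta f=c+\sum_je^{-\zeta\tau_j}f_j$ for $\zeta\in\mathbb C$. Let $g=T_1f-c$ and $v=\sum_j\|f_j\|_2^2$. Then $\mu(g)=0$, $\|g\|_2^2\le v/4$, and
$$\|g\|_4^4\le\Big(\sum_j\eta_j\|f_j\|_2\Big)^4\le\frac{v^2}3 .$$
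Using $4cg^3\le2c^2g^2+2g^4$, we get
$$\|T_1f\|_4^4\le c^4+8c^2\|g\|_2^2+3\|g\|_4^4\le(c^2+v)^2=\|f\|_2^4 .$$
This bound extends to complex combinations, because $\|u+iu'\|_4^2\le\|u\|_4^2+\|u'\|_4^2$ for real $u,u'$.

Normalize $\|f\|_2=1$. For real $\xi$ we then have $\|T_{i\xi}f\|_2=1$ and $\|T_{1+i\xi}f\|_4\le1$. The map $\zeta\mapsto T_\zeta f$ is analytic and bounded on the strip $0\le\operatorname{Re}\zeta\le1$. Complex interpolation between $L^2$ and $L^4$ gives
$$\psi(s):=\mu\big(|T_sf|^{4/(2-s)}\big)\le1=\psi(0),\qquad0\le s\le1 .$$
Therefore
$$0\ge\psi'(0)=\tfrac12\operatorname{Ent}(f^2)-2\sum_j\tau_j\|f_j\|_2^2. \qquad ∎$$

### 4.4. Proof of Theorem 3

**Upper bound in (a).** Put $\omega_*=\omega(\alpha_*)$. We have
$$(\omega(b)-\omega_*)^+\le\log^+(\alpha_*/b)\le a/b .$$
Write $n=m+k$. By Lemmas 7 and 9, we may apply Lemma 10 to the spaces $\mathcal V_{m,k}$, $(m,k)\ne(0,0)$, with
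$$K_{m,k}^4=81^n\exp(n\omega_*+ka/b),\qquad \eta_{m,k}=(3/7)^n .$$
The weights are admissible, since $\sum\eta_{m,k}^2=(49/40)^2-1<1/\sqrt3$. As $4\log7<8$,
$$4\log\frac{K_{m,k}}{\eta_{m,k}}=n(4\log7+\omega_*)+\frac{ka}b\le\frac{8+\omega_*}b\,(bn+ak)\le\frac{8+\omega_*}b\,\lambda_{m,k}.$$
Hence $b\Lambda\le8+\omega_*$.

**Upper bound in (b).** Every element of $\mathcal V_n$ is the restriction of a homogeneous polynomial of degree $n$ in $x_1,\dots,x_{N+1}$. Apply Lemma 9 with $k=n$, so that the exponential factor is $e^{n\omega(\alpha_{\min})}$. We have
$$\omega(\alpha_{\min})\le\ell+\log(1+1/A),\qquad \frac{(A)_2^2}{(A)_4}=\frac{A(A+1)}{(A+2)(A+3)}\le\frac A{A+1}.$$
So Lemma 10 applies to the spaces $\mathcal V_n$, $n\ge1$, with
$$K_1^4=81e^\ell,\qquad K_n^4=81^ne^{n(\ell+1/A)}\ \ (n\ge2),\qquad \eta_n=2^{-n}.$$
Since $4\log6<8$, we get $4\log(K_1/\eta_1)\le8+\ell$. For $n\ge2$,
$$4\log\frac{K_n}{\eta_n}\le n\Big(8+\ell+\frac1A\Big)\le\frac{8+\ell}A\,n(n+A-1).$$
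By (10), $A\Lambda_{FV}\le8+\ell$.

**Lower bounds.** Apply the log-Sobolev inequalities to $1+\varepsilon g$, with $0\ne g\in\mathcal V_{1,0}$ and $0\ne g\in\mathcal V_1$ respectively, and let $\varepsilon\to0$. This gives $b\Lambda\ge2$ and $A\Lambda_{FV}\ge2$.

For the remaining bounds we use the moment formula $\mu(\prod_ix_i^{\kappa_i})=\prod_i(\alpha_i)_{\kappa_i}/(A)_{|\kappa|}$, together with the following consequence of Jensen's inequality:
$$\operatorname{Ent}(f^2)\ge\|f\|_2^2\log\frac{\|f\|_2^2}{\|f\|_1^2}.$$

Take $f=x_i$ with $i\le N+1$. Then
$$\frac{\|f\|_2^2}{\|f\|_1^2}=\frac{(\alpha_i+1)A}{\alpha_i(A+1)},\qquad \mathcal E_{FV}(f)=\frac{\alpha_i(A-\alpha_i)}{(A)_2}\le A\|f\|_2^2 .$$
If $i\le N$, we also have $\mathcal E(f)=b\alpha_i/(A)_2\le b\|f\|_2^2$. Choosing $\alpha_i=\alpha_{\min}$ gives $A\Lambda_{FV}\ge\ell$. Choosing $i\le N$ with $\alpha_i=\alpha_*$ gives $b\Lambda\ge\log\frac A{(A+1)\alpha_*}$.

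Finally, relabel so that $\alpha_1=\alpha_*$, and take $f=x_1x_2$. Then
$$\frac{\mathcal E(f)}{\|f\|_2^2}=\frac b{\alpha_1+1}+\frac b{\alpha_2+1}\le2b .$$
Using $(\alpha_2+1)/\alpha_2\ge(A+1)/A$, we also get
$$\frac{\|f\|_2^2}{\|f\|_1^2}=\frac{(\alpha_1+1)(\alpha_2+1)}{\alpha_1\alpha_2}\cdot\frac{A(A+1)}{(A+2)(A+3)}\ge\frac1{\alpha_*}\cdot\frac{(A+1)^2}{(A+2)(A+3)}\ge\frac1{6\alpha_*}.$$
Hence $b\Lambda\ge\frac12\log\frac1{6\alpha_*}$. ∎
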